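\documentclass[amsmath,amssymb,aps,pre,reprint]{revtex4-1}

\begin{document}

\title{Transition from homogeneous to inhomogeneous steady states in networks of oscillators under cyclic and diffusive coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the transition from a homogeneous steady state to inhomogeneous steady states, known for two oscillators under cyclic or diffusive coupling, occurs in networks of any size, and we determine its threshold and its type. For two counter-rotating populations of non-identical planar oscillators, cyclically coupled on any weighted bipartite graph, the threshold is exactly the reciprocal of a Perron eigenvalue. It is a supercritical pitchfork for Van der Pol oscillators, whose bifurcating branch stays stable until it diverges, and it is transcritical for Sprott oscillators. The type is set by a quadratic coefficient and not by chaos. A Lyapunov function makes the transition global for Van der Pol oscillators in Li\'enard variables. For undirected diffusive networks and balanced directed networks with zero mean frequency, we prove under one explicit inequality that the transition occurs at a unique coupling strength, and we bound it from both sides.
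\end{abstract}

\maketitle

Interaction can bring self-sustained oscillators to rest in two different ways \cite{Saxena,KoseskaRep}. In amplitude death, all units settle on a common fixed point, the homogeneous steady state (HSS). In oscillation death, they settle on different points created by the coupling, an inhomogeneous steady state (IHSS). The first is a means of stabilizing physical and chemical systems, and the second is a model of cellular differentiation. A sufficiently large spread of frequencies is a classical cause of the HSS, in pairs \cite{Aronson} as well as in large populations \cite{Mirollo}.

Koseska {\it et al.} \cite{KoseskaPRL} found that the HSS of two mismatched Landau-Stuart oscillators can give way to IHSS through a pitchfork bifurcation (PB), in the manner of a Turing instability \cite{Turing}. Other couplings produce the same transition \cite{Zou}, and repulsive links can produce it through a transcritical bifurcation (TB) \cite{Hens}. Bera {\it et al.} \cite{Bera} studied two counter-rotating oscillators under cyclic coupling \cite{Olusola}, in which the forward and return signals use different variables. They obtained a PB for Van der Pol (VDP) oscillators and a TB for chaotic Sprott oscillators, while diffusive coupling gave a PB for both. Later work added a distributed delay to these pairs \cite{Roop}, examined delay-induced death in a cyclic ring \cite{BeraDelay}, and treated counter-rotating oscillators further \cite{Ryu}. For networks, the closest work is that of Nandan {\it et al.} \cite{Nandan}, who reduced a globally coupled population with repulsive links to two clusters and again found a PB for limit cycle units and a TB for chaotic ones. As far as we know, the transition has not been established for arbitrary topology and unequal units, where such a reduction is unavailable.

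Here we establish it for two large classes of networks, which contain the four counter-rotating pairs of Ref.~\cite{Bera} as their smallest members. We treat limit cycle systems first, under cyclic and then diffusive coupling, and chaotic systems afterwards. All results are analytical.

Consider $N$ oscillators in two populations $U$ and $V$. The weights $A_{kl}=A_{lk}\ge0$ define a connected graph in which every link joins $U$ to $V$. Each link carries $x$ in one direction and $y$ in the other. For $i\in U$ and $j\in V$,
\begin{eqnarray}
&&\dot x_i=f_i(x_i,y_i)+\epsilon_i\textstyle\sum_l A_{il}(x_l-x_i),\nonumber\\
&&\dot y_i=g_i(x_i,y_i),\nonumber\\
&&\dot x_j=f_j(x_j,y_j),\label{net}\\
&&\dot y_j=g_j(x_j,y_j)+\epsilon_j\textstyle\sum_l A_{jl}(y_l-y_j).\nonumber
\end{eqnarray}
Here $\epsilon_k=\epsilon\theta_k$ with fixed gains $\theta_k>0$. We write $d_k=\sum_lA_{kl}$ and $p_k=\epsilon_kd_k$. The smooth functions $f_k,g_k$ may differ from node to node. They vanish at the origin, which is the HSS, and the Jacobian of the isolated unit $k$ has trace $\tau_k>0$ and determinant $\delta_k>0$ there. Counter-rotation means that $r_i=-\partial_xg_i(0)$ and $r_j=-\partial_yf_j(0)$ are positive.

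Set $(s_i,u_i)=(-x_i,y_i)$ on $U$ and $(s_j,u_j)=(y_j,-x_j)$ on $V$. Both populations then obey
\begin{eqnarray}
&&\dot s_k=F_k(s_k,u_k)-p_ks_k+\epsilon_k(Au)_k,\nonumber\\
&&\dot u_k=G_k(s_k,u_k),\label{su}
\end{eqnarray}
where $(F,G)$ is $(-f,g)$ on $U$ and $(g,-f)$ on $V$. Subscripts $s,u$ will denote partial derivatives. Since $G_s=r_k>0$ at the origin, the curve $G_k=0$ is locally a graph $s=\zeta_k(u)$. Define
\begin{eqnarray}
&&h_k(u)=d_k\zeta_k(u)-F_k(\zeta_k(u),u)/\epsilon_k,\nonumber\\
&&\Pi(u)=\sum_k\int_0^{u_k}h_k(z)\,dz-\tfrac12u^TAu.\label{pot}
\end{eqnarray}
The steady states on these graphs solve $h_k(u_k)=(Au)_k$. They are the critical points of $\Pi$, whose Hessian is $K(u)={\rm diag}(h_k')-A$, with
$$h_k'=\frac{F_sG_u-F_uG_s}{\epsilon_kG_s}-\frac{d_kG_u}{G_s}.$$

We linearize Eq.~(\ref{su}) at such a state and eliminate the perturbation of $s$. The perturbation $q$ of $u$ satisfies
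\begin{equation}
M\ddot q+C\dot q+Kq=0,\label{mech}
\end{equation}
where $M={\rm diag}[1/(\epsilon_kG_s)]$ and $C=M\,{\rm diag}(p_k-F_s-G_u)$. Because of counter-rotation $M$ is positive, and the network behaves as a damped mechanical system with symmetric stiffness. The classical Kelvin-Tait-Chetaev argument \cite{Merkin} now applies. An eigenvalue $\lambda$ with mode $q$ solves
$$(q^\dagger Mq)\lambda^2+(q^\dagger Cq)\lambda+q^\dagger Kq=0 .$$
If $C>0$ and $K\ge0$, then ${\rm Re}\,\lambda<0$ unless $\lambda=0$ and $Kq=0$. If $K$ has a negative eigenvalue, then $\lambda^2M+\lambda C+K$ is singular for some $\lambda>0$, because it is positive definite for large $\lambda$.

At the origin $K(0)=W/\epsilon-A-E$, where
$$W={\rm diag}\frac{\delta_k}{\theta_kr_k},\qquad E={\rm diag}\frac{d_k\,\partial_uG_k(0)}{r_k}.$$
The matrix $W^{-1}(A+E)$ is similar to a symmetric one and has eigenvalues $\Lambda_1>\Lambda_2\ge\cdots$. By the Perron-Frobenius theorem, $\Lambda_1$ is simple and has a positive eigenvector $v$. We assume $\Lambda_1>0$ and put
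\begin{equation}
\epsilon_H=\max_k\frac{\tau_k}{\theta_kd_k},\qquad \epsilon_c=\frac1{\Lambda_1}.\label{thr}
\end{equation}
We also put $\Gamma_2=\sum_kh_k''(0)v_k^3$ and $\Gamma_3=\sum_kh_k'''(0)v_k^4$, evaluated at $\epsilon_c$.

{\bf Result 1.} {\it Let $\epsilon_H<\epsilon_c$. The HSS of Eq.~(\ref{net}) is linearly stable for $\epsilon_H<\epsilon<\epsilon_c$ and unstable for all $\epsilon>\epsilon_c$. A single curve of IHSS, $u=tv+O(t^2)$, bifurcates at $\epsilon_c$. The bifurcation is a TB if $\Gamma_2\ne0$. If all $f_k,g_k$ are odd, it is a PB, supercritical for $\Gamma_3>0$ and subcritical for $\Gamma_3<0$. In these cases the small IHSS are stable exactly when they lie on the side $\epsilon>\epsilon_c$.}

Indeed, $C>0$ for $\epsilon>\epsilon_H$, while $K(0)$ is positive definite for $\epsilon<\epsilon_c$ and has a negative eigenvalue for $\epsilon>\epsilon_c$. This proves the first claim. At $\epsilon_c$ the kernel of $K(0)$ is spanned by $v$, and $v^TCv>0$. Hence the eigenvalue $\lambda=0$ is algebraically simple, and
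$$\frac{d\lambda}{d\epsilon}=\frac{v^TWv}{\epsilon_c^2\,v^TCv}>0 .$$
All other eigenvalues are stable. Such a simple transversal crossing produces a unique smooth curve $(u(t),\epsilon(t))$ of nonzero steady states \cite{CR}. They are inhomogeneous, since the coupling vanishes on homogeneous states and the origin is an isolated fixed point of each unit. Projecting $h(u)=Au$ on $v$ gives
$$(\epsilon^{-1}-\epsilon_c^{-1})\,v^TWv=-\tfrac12\Gamma_2t+O(t^2).$$
In the odd case the right side is $-\frac16\Gamma_3t^2+O(t^4)$. Finally, the flow on the center manifold is $\dot t=tQ(t,\epsilon)$ with $\partial_\epsilon Q>0$. On the branch $Q=0$ its eigenvalue is $-t\epsilon'(t)\partial_\epsilon Q$, which gives the stability claim.

The lower bound $\epsilon_H$ is exact when $\tau_k/(\theta_kd_k)$ is the same at all nodes, because the trace $\sum_k(\tau_k-p_k)$ of the full Jacobian is then nonnegative for $\epsilon\le\epsilon_H$.

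To follow the branch far from the bifurcation we use the following fact, whose uniqueness part is a discrete form of an argument of Brezis and Oswald \cite{BO}.

{\bf Lemma.} {\it Suppose that $\rho_k(u)=h_k(u)/u$ has $\rho_k'\ge0$ for $u>0$, strictly on $U$. Then $h(u)=Au$ has at most one solution with all $u_k>0$, and $K>0$ there. One exists if $\epsilon>\epsilon_c$ and $\Pi\to\infty$ at infinity in the positive orthant.}

A positive solution $u$ is a null vector of $B(u)={\rm diag}[\rho_k(u_k)]-A$. By Perron-Frobenius, $B(u)\ge0$ and its kernel is spanned by $u$. Thus $K=B(u)+{\rm diag}(u_k\rho_k')>0$. For a second positive solution $z$,
\begin{eqnarray*}
0&\le& z^TB(u)z+u^TB(z)u\\
&=&\textstyle\sum_k[\rho_k(u_k)-\rho_k(z_k)](z_k^2-u_k^2)\le0 .
\end{eqnarray*}
So $z=u$ on $U$ and $z$ is proportional to $u$, that is, $z=u$. For existence, minimize $\Pi$ over the closed orthant. The minimizer is nonzero, since $v^TK(0)v<0$. No zero component can have a positive neighbor, since $\partial_k\Pi=-(Au)_k$ would be negative there. By connectivity the minimizer is interior, and the Lemma follows.

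We now take the VDP units of Ref.~\cite{Bera},
\begin{equation}
f_k=\omega_ky,\qquad g_k=b(1-x^2)y-\omega_kx,\label{vdp}
\end{equation}
with $b>0$ and arbitrary frequencies, positive on $U$ and negative on $V$. Here $\tau_k=b$ and $W_{kk}=|\omega_k|/\theta_k$, while $E_{ii}=bd_i/\omega_i$ on $U$ and $E_{jj}=0$ on $V$. Let $1/\epsilon_\infty$ be the largest eigenvalue of $W^{-1}A$, so that $\epsilon_\infty>\epsilon_c$.

{\bf Result 2.} {\it Let $\epsilon_H<\epsilon_c$. The VDP network has no steady state besides the origin for $\epsilon\le\epsilon_c$, and it undergoes a supercritical PB at $\epsilon_c$. The two IHSS $\pm u^*$ exist and are linearly stable throughout $\epsilon_c<\epsilon<\epsilon_\infty$. Every $u_k^*$ increases with $\epsilon$, and $u^*$ diverges at $\epsilon_\infty$.}

Any steady state has $y_j=0$ on $V$ and $\omega_ix_i=b(1-x_i^2)u_i$ on $U$. Substitution gives
$$u^TK(0)u+\sum_{i\in U}\frac{bd_i}{\omega_i}x_i^2u_i^2=0 .$$
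For $\epsilon\le\epsilon_c$ this forces $x_iu_i=0$, hence $x_i=u_i=0$ on $U$, and then $u=0$ on $V$. Next, $\zeta_j=0$ on $V$, and $\zeta_i=-\xi_i$ on $U$, where
$$\xi_i(u)=\frac{2bu}{\omega_i+\sqrt{\omega_i^2+4b^2u^2}}\in(-1,1).$$
Thus $h_j=W_{jj}u/\epsilon$ and $h_i=W_{ii}u/\epsilon-d_i\xi_i(u)$. The expansion $\xi_i=bu/\omega_i-(bu/\omega_i)^3+\cdots$ shows that $\Gamma_3>0$.

The hypothesis of the Lemma on $\rho_k$ holds. For $\epsilon<\epsilon_\infty$ we also have $\Pi\to\infty$, because $W/\epsilon-A>0$ and the $\xi_i$ are bounded. So there is a unique positive solution $u^*$, and $K(u^*)>0$. At this state $G_s\ge|\omega_k|$ and $F_s+G_u=b(1-x_k^2)<p_k$. Hence $M,C>0$ and the state is stable.

Differentiation gives $K\,du^*/d\epsilon=Wu^*/\epsilon^2$. A positive definite matrix of the form ${\rm diag}-A$ has an entrywise positive inverse, so $u^*$ increases. If $z>0$ is the null vector of $W/\epsilon_\infty-A$, then
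$$(\epsilon^{-1}-\epsilon_\infty^{-1})\,z^TWu^*=\sum_{i\in U}z_id_i\xi_i(u_i^*).$$
The right side is positive and increasing, so $u^*$ diverges at $\epsilon_\infty$. This proves Result 2.

As an example, take $|\omega_k|=1$ and $\theta_k=1/d_k$. The vector $v$ is then constant on each population, and on {\it every} graph
$$\epsilon_H=b,\qquad\epsilon_c=\tfrac12\big(\sqrt{b^2+4}-b\big),\qquad\epsilon_\infty=1 .$$
For $b=0.3$ these are the values $0.3$, $0.86$ and $1$ found for a pair in Ref.~\cite{Bera}.

The PB is a consequence of the odd symmetry of Eq.~(\ref{vdp}) and not of its limit cycle. Replace $1-x^2$ by $1+\alpha x-x^2$. For small $\alpha$ each unit keeps its hyperbolic limit cycle, and the thresholds (\ref{thr}) do not change. But now $\zeta_i=-bu/\omega_i-\alpha(bu/\omega_i)^2+\cdots$, so that $\Gamma_2=-2\alpha b^2\sum_{i\in U}d_iv_i^3/\omega_i^2$. The transition is a TB for every $\alpha\ne0$.

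Can an oscillation coexist with these steady states? Suppose that each $\zeta_k$ is defined for all $u$ and takes values in a closed interval $I_k$. Suppose also that, for $s\in I_k$, $G_k$ has the sign of $s-\zeta_k(u)$ and $F_s+G_u<p_k$. Following the idea of counterclockwise or negative imaginary feedback \cite{Angeli,Lanzon}, we look for an energy in which the coupling does work at the rate $(Au)_k\dot u_k$. It is
\begin{equation}
{\cal H}=\Pi(u)+\sum_k\frac1{\epsilon_k}\int_{\zeta_k(u_k)}^{s_k}G_k(z,u_k)\,dz.\label{lyap}
\end{equation}
On differentiating along Eq.~(\ref{su}) the terms containing $Au$ cancel, and
\begin{equation}
\dot{\cal H}=\sum_k\frac{G_k}{\epsilon_k}\int_{\zeta_k(u_k)}^{s_k}(F_s+G_u-p_k)\,dz\le0\label{bendix}
\end{equation}
as long as all $s_k\in I_k$. Equality requires $s=\zeta(u)$ and so $\dot u=0$. By LaSalle's principle, every bounded trajectory that stays in these strips approaches the set of steady states. This is a form of Bendixson's criterion for networks of any size.

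For Eq.~(\ref{vdp}) with $\epsilon>\epsilon_H$ we may take $I_i=[-1,1]$ on $U$ and $I_j=\mathbb R$ on $V$. A periodic orbit must therefore reach $|x_i|>1$ at some node of $U$. This restriction disappears if the VDP oscillator is coupled through its Li\'enard (circuit) variables,
\begin{equation}
f_k=\omega_ky,\qquad g_k=b(y-y^3/3)-\omega_kx,\label{lien}
\end{equation}
which have the same thresholds (\ref{thr}).

{\bf Result 3.} {\it Take the units (\ref{lien}) and $\epsilon>\epsilon_H$. If $\epsilon\le\epsilon_c$, every trajectory converges to the HSS. If $\epsilon>\epsilon_c$, almost every trajectory approaches the set of IHSS. If in addition $\epsilon\Lambda_2<1$, this set consists of two stable states $\pm u^*$.}

Here $G_k=|\omega_k|(s-\zeta_k(u))$, we can take $I_k=\mathbb R$, and
$${\cal H}=\tfrac12u^TK(0)u+\sum_{i\in U}\frac{bd_iu_i^4}{12\omega_i}+\sum_k\frac{G_k^2}{2\epsilon_k|\omega_k|}.$$
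The block of $K(0)$ on $V$ is diagonal and positive, so ${\cal H}\to\infty$ at infinity. All trajectories are therefore bounded and approach steady states. These satisfy
\begin{equation}
[K(0)+D(u)]u=0,\label{null}
\end{equation}
where $D$ is diagonal with entries $bd_iu_i^2/(3\omega_i)$ on $U$ and zero on $V$. For $\epsilon\le\epsilon_c$, multiplying by $u^T$ shows that $u=0$ on $U$, and hence on $V$.

Now let $\epsilon>\epsilon_c$. By Eq.~(\ref{null}), a nonzero steady state has ${\cal H}=-\frac14u^TDu<0$. Since ${\cal H}$ is constant on a limit set, a limit set containing the origin contains nothing else. The origin has an unstable eigenvalue, so by the center-stable manifold theorem \cite{Shub} it attracts only a set of measure zero. If $\epsilon\Lambda_2<1$, the second eigenvalue of $K(0)+D$ is positive. A nonzero solution of Eq.~(\ref{null}) is then its lowest eigenvector, and has components of one sign. The Lemma and Eq.~(\ref{mech}) complete the proof.

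We next ask what happens under diffusive coupling, where both variables travel both ways and the graph need not be bipartite. We allow any connected directed network in which the incoming and outgoing weights are equal at each node. Its Laplacian $L$ has zero row sums and zero column sums. The model is
\begin{equation}
\dot x=f-\epsilon Lx,\qquad\dot y=g-\epsilon L^Ty,\label{bal}
\end{equation}
with the units (\ref{vdp}). For $L=L^T$ this is diffusive coupling on an arbitrary undirected graph. Otherwise it is cyclic coupling, as in the ring of Ref.~\cite{BeraDelay} without delay. The frequency vector $\omega\ne0$ is arbitrary except that its mean is zero, which generalizes $\omega_2=-\omega_1$.

We write $\langle a,c\rangle=N^{-1}\sum_ka_kc_k$ and $\|a\|^2=N^{-1}\sum_k|a_k|^2$. The mean of $a$ is $\bar a$, and $a_\perp=a-\bar a$. Let $\Omega={\rm diag}(\omega_k)$ and $\omega_m=\max|\omega_k|$, and let $\ell>0$ be the second smallest eigenvalue of $(L+L^T)/2$. Let $\phi,\phi'$ be the zero-mean solutions of $L\phi=\omega$ and $L^T\phi'=\omega$; the same vector $\phi$ governs phase locking in Kuramoto networks \cite{Dorfler}. Define
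\begin{eqnarray*}
&&\sigma=\langle\omega,\phi\rangle=\langle\omega,\phi'\rangle>0,\qquad\Phi=\max(\|\phi\|,\|\phi'\|),\\
&&\kappa=\omega_m\Phi/\sigma\ge1,\qquad\epsilon_0=(2\kappa\omega_m+4\kappa^2b)/\ell,\\
&&R(\epsilon)=\sqrt{(\kappa^2-1)b/(\epsilon\ell-b)} .
\end{eqnarray*}
Note that $R<1/2$ for $\epsilon\ge\epsilon_0$.

{\bf Result 4.} {\it Suppose that
\begin{equation}
b\epsilon_0/\sigma<1-R(\epsilon_0),\label{hyp}
\end{equation}
which holds on every network once $b$ is small enough. Then there is an $\epsilon_c>\epsilon_0$ such that the HSS of Eq.~(\ref{bal}) is linearly stable for $\epsilon_0\le\epsilon<\epsilon_c$ and has exactly one unstable eigenvalue for every $\epsilon>\epsilon_c$. This eigenvalue is real and simple and crosses zero transversally, so a curve of IHSS bifurcates at $\epsilon_c$. Moreover,
\begin{equation}
|b\epsilon_c/\sigma-1|\le R(\epsilon_c).\label{loc}
\end{equation}
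The bifurcation is a supercritical PB if $L=L^T$, and also for directed networks when $b$ is small enough.}

We first show that no Hopf bifurcation can intervene. Let $\epsilon\ge\epsilon_0$ and $\eta=b/(\epsilon\ell)<1/(4\kappa^2)$. An eigenvector of the Jacobian $J$ satisfies
\begin{equation}
(\lambda+\epsilon L)x=\Omega y,\qquad(\lambda-b+\epsilon L^T)y=-\Omega x.\label{eig}
\end{equation}
Suppose ${\rm Re}\,\lambda\ge0$. Pair these equations with the complex conjugates of $x$ and $y$, add, and take the real part. The terms in $\Omega$ cancel, leaving
\begin{equation}
\|x_\perp\|^2+\|y_\perp\|^2\le\eta\|y\|^2.\label{perp}
\end{equation}
The mean of the first equation is $\lambda\bar x=\langle\omega,y\rangle$. Pairing the second with $\phi$ then gives
$$(\epsilon\lambda+\sigma)\bar x=-\langle(\Omega\phi)_\perp,x_\perp\rangle-(\lambda-b)\langle\phi,y_\perp\rangle .$$
Here $\|(\Omega\phi)_\perp\|^2\le\sigma^2(\kappa^2-1)$. Also $\Phi\le\omega_m/\ell\le\epsilon_0<\sigma/b$, which implies $\Phi|\lambda-b|\le|\epsilon\lambda+\sigma|$. Hence $|\bar x|\le\sqrt{\kappa^2-1}\,\|x_\perp\|+\|y_\perp\|$, and Eq.~(\ref{perp}) yields
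\begin{equation}
\|x\|^2\le(\kappa^2+1)\eta\|y\|^2.\label{cone}
\end{equation}
Thus $y\neq0$, and we normalize $\|y\|=1$ and $\bar y>0$.

A left eigenvector has the form $(-x',y')$, where $(x',y')$ solves Eq.~(\ref{eig}) with $L$ and $L^T$ exchanged. It obeys the same estimates. For any right and left eigenvectors whose eigenvalues have nonnegative real parts, the pairing $P=\langle y',y\rangle-\langle x',x\rangle$ therefore satisfies
$${\rm Re}\,P\ge1-(\kappa^2+3)\eta>0 .$$
Two distinct eigenvalues, or one multiple eigenvalue, would give a pair with $P=0$. So the closed right half-plane contains at most one eigenvalue, and it is real and simple.

Now suppose that this eigenvalue is zero. The mean of the second equation in (\ref{eig}) is $b\bar y=\langle\omega,x\rangle$. Pairing the first with $\phi'$ gives $(b\epsilon-\sigma)\bar y=\langle(\Omega\phi')_\perp,y_\perp\rangle$. Together with Eq.~(\ref{perp}), this proves Eq.~(\ref{loc}) at any zero crossing.

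To find the direction of crossing, put $Y=\epsilon\langle y',L^Ty\rangle$. Equation (\ref{eig}) and its counterpart for $(x',y')$ give
\begin{eqnarray*}
&&\epsilon P\,d\lambda/d\epsilon=\epsilon\langle x',Lx\rangle-Y=b\langle y',y\rangle-2Y,\\
&&Y=b\langle y'_\perp,y_\perp\rangle-\langle\Omega x',y_\perp\rangle .
\end{eqnarray*}
Pairing the second equation in (\ref{eig}) with $y_\perp$ gives $(\epsilon\ell-b)\|y_\perp\|\le\omega_m\|x\|$. By Eqs.~(\ref{perp}) and (\ref{cone}), $|Y|\le b\eta+2\kappa^2\omega_m^2\eta/(\epsilon\ell-b)$ and $\langle y',y\rangle\ge1-2\eta$. Therefore
$$\epsilon P\frac{d\lambda}{d\epsilon}\ge\eta\left[\epsilon\ell-4b-\frac{4\kappa^2\omega_m^2}{\epsilon\ell-b}\right]>0 .$$
Every crossing goes from stable to unstable, so there is at most one.

It remains to see that there is one. Fix $\epsilon=\epsilon_0$ and let the parameter $b$ in Eq.~(\ref{eig}) grow from zero to its actual value. The estimates above remain valid. At $b=0$, an eigenvalue with ${\rm Re}\,\lambda\ge0$ would have $x=0$ and $y$ constant, contradicting Eq.~(\ref{eig}). No eigenvalue reaches the imaginary axis afterwards, since Eq.~(\ref{loc}) would contradict Eq.~(\ref{hyp}). So the HSS is stable at $\epsilon_0$.

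For large $\epsilon$ and bounded $\lambda$, Eq.~(\ref{eig}) gives $x_\perp=\phi\bar y/\epsilon$ and $y_\perp=-\phi'\bar x/\epsilon$ up to relative order $1/\epsilon$. Eliminating these components leaves, for $(\bar x,\bar y)$, the matrix
\begin{equation}
S=\left(\begin{array}{cc}-\sigma/\epsilon&\bar\omega\\-\bar\omega&b-\sigma/\epsilon\end{array}\right)+O(\epsilon^{-2}),\label{schur}
\end{equation}
where at present $\bar\omega=0$. The eliminated block is stable and of even dimension. Hence $\det J$ has the sign of $\det S$ at $\lambda=0$, which is negative, and the HSS is unstable.

Finally, the system is odd, and the cubic coefficient on the center manifold is $-b\langle y',x^2y\rangle/P$, with products taken componentwise. Since $\langle\omega,x\rangle=b\bar y\ne0$, the vector $x$ is not constant. If $L=L^T$, then $y'=y$ and $\langle x,\Omega y\rangle=\epsilon\langle x,Lx\rangle>0$. So some $x_ky_k\ne0$, and the coefficient is negative. For a directed network, Eq.~(\ref{perp}) makes all components of $y$ and $y'$ positive once $(N+1)\eta<1$, with the same conclusion. This proves Result 4.

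On a fixed network, Eq.~(\ref{loc}) gives $\epsilon_c=(\sigma/b)[1+O(b)]$. For the pair $\omega=(1,-1)$ with $b=0.3$ we have $\kappa=1$, $\sigma=1/2$ and $\epsilon_0=1.6$. Condition (\ref{hyp}) holds and $\epsilon_c=5/3$, as found in Ref.~\cite{Bera}. For a directed ring with unit weights, $L+L^T=L^TL$ and so $\sigma=\|\omega\|^2/2$. To leading order its threshold depends only on the variance of the frequencies, however they are arranged.

The mean frequency need not vanish exactly. Add a constant $\bar\omega=\mu b$ to all frequencies, with fixed $|\mu|\ne1/2$, and let $b\to0$ with $b\epsilon$ in a compact subset of $(0,\infty)$. Then $2N-2$ eigenvalues have large negative real parts, and Eq.~(\ref{schur}) gives the other two,
$$\lambda_\pm=\frac b2-\frac\sigma\epsilon\pm b\sqrt{\tfrac14-\mu^2}+O(b^2).$$
In this limit the HSS loses stability through a real eigenvalue if $|\bar\omega|<b/2$, at $b\epsilon\to2\sigma/(1+\sqrt{1-4\mu^2})$. If $|\bar\omega|>b/2$, it does so through a complex pair, at $b\epsilon\to2\sigma$.

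We turn to chaotic units. The Sprott oscillator of Ref.~\cite{Bera}, whose variables $(x,y,z)$ are our $(x,w,-y)$, reads
\begin{equation}
\dot x=xw+\omega_ky,\quad\dot y=by-\omega_kx,\quad\dot w=x-w.\label{sprott}
\end{equation}
We couple $x$ and $y$ as before. At the origin the variables $w_k$ only add eigenvalues $-1$ to the VDP spectrum. All the thresholds above therefore carry over unchanged.

{\bf Result 5.} {\it Under the cyclic coupling (\ref{net}) with $\epsilon_H<\epsilon_c$, the Sprott network undergoes a TB at $\epsilon_c$, for every graph and all frequencies positive on $U$ and negative on $V$. For each $\epsilon>\epsilon_c$ it has exactly one IHSS with $u>0$. This state is stable near $\epsilon_c$, and it can lose stability only through a pair of imaginary eigenvalues.}

At a steady state $w=x$, so we may compute $h_k$ from the planar units $f_k=x^2+\omega_ky$, $g_k=by-\omega_kx$. This gives $h_k=h_k'(0)u+\gamma_ku^2$ exactly, where
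$$\gamma_i=\frac{b^2}{\epsilon_i\omega_i^2}\ \ (i\in U),\qquad\gamma_j=\frac{p_j-b}{\epsilon_j|\omega_j|}\ \ (j\in V).$$
All $\gamma_k$ are positive for $\epsilon>\epsilon_H$. So $\Gamma_2>0$, and the proof of Result 1 gives a TB with exchange of stability. The Lemma gives a unique positive branch for all $\epsilon>\epsilon_c$, with $K>0$ on it. A null vector of the full Jacobian would have equal perturbations of $w$ and $x$, and would yield a null vector of $K$. Hence the branch never has a zero eigenvalue. This explains why the oscillation death island of the pair was seen to end at a Hopf bifurcation \cite{Bera}.

Last, we consider Sprott units under the coupling (\ref{bal}). The critical mode is $(x,y,w)=(x,y,x)$ and the left null vector is $(-x',y',0)$. The quadratic coefficient on the center manifold is thus $-\langle x',x^2\rangle/P$, and the transition is a TB whenever this is nonzero. For diffusive coupling the condition is simply $\sum_kx_k^3\ne0$.

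For a diffusively coupled pair, Eq.~(\ref{eig}) at $\lambda=0$ gives $y=(1/\omega_1,-1/\omega_2)$ up to scale, and
$$x_1+x_2=(b-\epsilon_c)(\omega_1^{-2}-\omega_2^{-2}).$$
The simple crossing at $\omega_2=-\omega_1$ persists under a small detuning, with $\epsilon_c>b$. Then $x_1^3+x_2^3\ne0$ unless $\omega_2=-\omega_1$. The PB reported for this pair in Ref.~\cite{Bera} thus belongs to that one symmetric choice, and any small detuning turns it into a TB.

In summary, we have extended the HSS-IHSS transition under cyclic and diffusive coupling from pairs of oscillators to networks of any size with unequal units. On bipartite networks its threshold is given exactly by Eq.~(\ref{thr}), and the bifurcating branch is known over its whole range. On undirected and balanced networks it lies within the bounds (\ref{loc}) around $\sigma/b$. Neither chaos nor the form of coupling fixes the type of bifurcation: limit cycle units give a TB once their odd symmetry is broken, and so does the diffusive Sprott pair once it is detuned. Some questions remain. We have not located the lower edge of the HSS window on a general network, and condition (\ref{hyp}) is only sufficient. Global attraction has been proved for the Li\'enard units (\ref{lien}), whereas for the units (\ref{vdp}) we exclude oscillations only when they keep $|x_i|\le1$ on $U$.

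\end{document}
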